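\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{The size and structure of graphs with few $k$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu(n,m,k)$ be the least positive number of $k$-factors in a graph of order $n$ and size $m$. Work of Hetyei, Hendry, Johann and Volkmann, completed by Yang in 2026, tells exactly when $\mu(n,m,k)=1$. Also in 2026, Lu and Yang found $\mu(n,m,1)$, which settled a conjecture of Hartke, Stolee, West and Yancey. For every fixed $k$, we determine $\mu(n,m,k)$ for all $n$ and $m$, up to a factor depending only on $k$. We also prove an exact result. If $s$ is large and a graph with a $k$-factor exceeds Johann's bound $(n^2+(k-1)n)/4$ by at least as much as $K_s$ does, then it has at least as many $k$-factors as $K_s$. We find all graphs for which equality holds.
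\end{abstract}

\section{Introduction}
All graphs are finite and simple, and subgraphs are often identified with their edge sets. We write $d_G(v)$ and $N_G(v)$ for the degree and the neighborhood of $v$, $G[X]$ for the subgraph induced by $X$, and $e(G)$ for the size of $G$. Logarithms are natural. Given $f:V(G)\to\mathbb Z_{\ge0}$, a spanning subgraph with degree function $f$ is an \emph{$f$-factor}; the constant function $k$ gives the \emph{$k$-factors}.

Fix $k\ge1$. Let $\Phi(G)$ be the number of $k$-factors of $G$, and let $R(s)=\Phi(K_s)$ be the number of labeled $k$-regular graphs of order $s$. For $n>k$ with $kn$ even and $kn/2\le m\le\binom n2$, put
\[
 \mu(n,m,k)=\min\{\Phi(G): |V(G)|=n,\ e(G)=m,\ \Phi(G)>0\}.
\]
Deleting edges outside one factor shows that $\mu$ is nondecreasing in $m$.

The first question about this function is where it stops being $1$. Hetyei (see \cite{Lovasz}) answered it for $k=1$ in 1964, and Hendry \cite{Hendry} for $k=2$ in 1984. In 2000, Johann \cite{Johann} showed that a graph of order $n$ with a unique $k$-factor has at most $(n^2+(k-1)n)/4$ edges. Volkmann \cite{Volkmann} conjectured the exact maximum, and Yang \cite{Yang} recently proved his conjecture. In view of Johann's bound, we define the \emph{excess} of a graph of order $n$, and that of a complete graph, by
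\[
 t(G)=e(G)-\frac{n^2+(k-1)n}{4},\qquad \tau(s)=t(K_s)=\frac{s(s-k-1)}4 .
\]

The general question is how many factors a given excess forces. For perfect matchings it was studied by Dudek and Schmitt \cite{DS} and by Hartke, Stolee, West and Yancey \cite{HSWY}, whose conjecture was confirmed by the following sharp result.

\begin{theorem}[Lu and Yang, \cite{LuYang}]\label{thm:LY}
Let $k=1$. If $\Phi(G)>0$ and $t(G)=\tau(s)+i$, where $s\ge2$ is even and $0\le i<s$, then $\Phi(G)\ge(1+i)R(s)$.
\end{theorem}

We know of no corresponding result for any $k\ge2$. Our first theorem treats every $k$.

\begin{theorem}\label{thm:size}
For every $k\ge1$ there are constants $c,C,s_0>0$ with the following property. Let $kn$ be even, let $m\le\binom n2$, and suppose that
\[
 m=\frac{n^2+(k-1)n}{4}+\tau(s)+i,
\]
where $s\ge s_0$, $s\equiv n\pmod 2$ and $0\le i<\tau(s+2)-\tau(s)$. Then
\[
 c\,(1+i)^kR(s)\le\mu(n,m,k)\le C\,(1+i)^kR(s).
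\]
\end{theorem}

\noindent\textit{Remark.} The order $n$ may be arbitrarily large compared with $s$, so the theorem runs from bounded excess up to the complete graph. For the remaining, smaller values of $m$, monotonicity shows that $\mu(n,m,k)$ is bounded in terms of $k$.

\medskip
When the excess is that of a complete graph we obtain an exact bound. For $n=s+2j$ with $s>k$ and $j\ge0$, let $L(n,s)$ consist of a clique $\{a_1,\dots,a_{s+j}\}$ and an independent set $\{b_1,\dots,b_j\}$, where the neighbors of $b_h$ are $a_1,\dots,a_{k\lceil h/k\rceil}$.

\begin{theorem}\label{thm:structure}
For every $k\ge1$ there is $s_1$ such that the following holds whenever $s\ge s_1$ and $ks$ is even. If a graph $G$ of order $n$ has a $k$-factor and $t(G)\ge t(K_s)$, then
\[
 \Phi(G)\ge\Phi(K_s).
\]
Equality holds if and only if $n\equiv s\pmod{2k}$ and $G\cong L(n,s)$.
\end{theorem}

Let $m(n,k,p)$ be the largest size of a graph $G$ of order $n$ with $1\le\Phi(G)\le p$. Theorem~\ref{thm:structure} gives
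\[
 m(n,k,R(s))=\frac{n^2+(k-1)n+s(s-k-1)}4
\]
for $n\ge s\ge s_1$ with $ks$ even and $n\equiv s\pmod{2k}$. This answers, for large $s$, the $k$-factor version of a problem of Dudek and Schmitt (see \cite[Problem~1.5]{LuYang}). Since $\log R(s)\sim(ks/2)\log s$, Theorem~\ref{thm:size} gives
\[
 m(n,k,p)=\frac{n^2+(k-1)n}{4}+(1+o(1))\left(\frac{\log p}{k\log\log p}\right)^2
\]
as $p\to\infty$, uniformly over all $n$ with $R(n)\ge p$. Unlike the results of \cite{LuYang,Yang}, ours are not exact for small excess, and we do not find the exact value of $\mu$ at every size.

Theorem~\ref{thm:LY} rests on Lov\'asz's Cathedral Theorem and the Kelmans transformation. We use neither. Instead we fix or delete edges one at a time and follow a weighted form of the excess. This shows that a graph with few factors contains an almost complete core, and we then count factors relative to that core.

\section{Some technical lemmas}
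From now on $k$ is fixed. The letters $c,C$ denote positive constants depending only on $k$, which may change from one occurrence to the next. Every degree function $f$ takes values in $\{0,\dots,k\}$. We write $f(X)=\sum_{v\in X}f(v)$, and we let $S(f)$ be the sum of all values of $f$ and $q(f)$ the number of vertices with $0<f(v)<k$. Two known results will be used.

\begin{theorem}[Jackson and Whitty, \cite{JW}]\label{thm:JW}
If $f$ is positive and a $2$-edge-connected graph $H$ has exactly one $f$-factor, then $d_H(v)=f(v)$ for some vertex $v$.
\end{theorem}

\begin{theorem}[Bender and Canfield, \cite{BC}]\label{thm:BC}
Let $S=S(f)$ be even, and let $\alpha=\sum_vf(v)(f(v)-1)/(2S)$. Uniformly over $f\le k$, as $S\to\infty$, the number of labeled graphs with degree function $f$ is
\[
 N(f)=(1+o(1))\,e^{-\alpha-\alpha^2}\frac{(S-1)!!}{\prod_vf(v)!}.
\]
\end{theorem}

For even $S$ put $\gamma(S)=e^{-(k^2-1)/4}(S-1)!!/(k!)^{S/k}$. We have $\alpha\le(k-1)/2$, and $a!<(k!)^{a/k}$ for $0<a<k$. Hence there is a constant $\rho>1$ such that
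\begin{equation}\label{eq:N}
 (1-o(1))\rho^{2q(f)}\gamma(S)\le N(f)\le C^{q(f)+1}\gamma(S),
 \qquad R(s)=(1+o(1))\gamma(ks).
\end{equation}
We shall also use $\gamma(S+2)/\gamma(S)=(S+1)/(k!)^{2/k}$ and $\log\gamma(S)=\frac S2\log S+O(S)$.

Let $\lambda=k(k-1)/4$, and define
\[
 W(H,f)=\sum_{uv\in E(H)}f(u)f(v),\qquad
 T(H,f)=W(H,f)-\frac{S(f)^2}4-\lambda S(f).
\]
For $f\equiv k$ we get $T(H,f)=k^2t(H)$, so the next lemma is a weighted form of Johann's bound. Its error term does not depend on the order. The two cases of the induction follow the scheme of \cite{Yang}.

\begin{lemma}\label{lem:unique}
If $H$ has a unique $f$-factor, then $T(H,f)\le k^3q(f)+100k^6$.
\end{lemma}

\begin{proof}
Let $\varphi(a)=(k-1)a(2a-k)/4$ and
\[
 T^*(H,f)=W(H,f)-S(f)^2/4-\sum_v\varphi(f(v)).
\]
Since $\varphi(a)\le\lambda a$ for $0\le a\le k$, we have $T\le T^*$. Call $v$ \emph{exposed} if $0<f(v)<k$ and the sum of $f$ over the other vertices not adjacent to $v$ is at least $k^3$. Let $q^*(H,f)$ count the exposed vertices. Put $\kappa=5k^3$, $\psi(0)=0$, and $\psi(S)=\kappa(\min\{S,4\kappa\}-1)$ for $S\ge2$. It suffices to prove
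\begin{equation}\label{eq:induction}
 T^*(H,f)\le k^3q^*(H,f)+\psi(S),\qquad S=S(f).
\end{equation}
We argue by induction on the order, the empty graph being trivial. Vertices with $f=0$ affect neither side, so assume that $f$ is positive.

\medskip\noindent\textbf{Case 1:} some vertex $v$ has $d_H(v)=f(v)=a$.

Let $N=N_H(v)$ and $f'=f-\mathbf 1_N$ on $H-v$. Then $H-v$ has a unique $f'$-factor. Put $\bar f=(f+f')/2$. Let $U$ be the sum of $\bar f(w)$ over all ordered pairs $(u,w)$ of distinct nonadjacent vertices with $u\in N$. Then
\begin{align*}
 W(H,f)-W(H-v,f')&=af(N)+\sum_{u\in N}\bar f(N_{H-v}(u))\\
 &=af(N)+a\left(S-\frac{3a}2\right)-\left(f(N)-\frac a2\right)-U.
\end{align*}
The term $S^2/4$ drops by $aS-a^2$, and the sum of the $\varphi$-terms drops by $\varphi(a)+(k-1)(f(N)-a(k+2)/4)$. Collecting terms gives
\[
 T^*(H,f)-T^*(H-v,f')=(k-a)\left(\frac{ak}2-f(N)\right)-U\le k^3\mathbf 1_{a<k}-U.
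\]
Only vertices of $N$ can become exposed, and each that does contributes at least $k^3$ to $U$. By induction,
\[
 T^*(H,f)\le k^3\bigl(q^*(H,f)-\mathbf 1_{v\text{ exposed}}+\mathbf 1_{a<k}\bigr)+\psi(S-2a).
\]
This gives \eqref{eq:induction} unless $a<k$ and $v$ is not exposed. In that event $S<k^3+k^2+k\le4\kappa$, so $\psi(S-2a)\le\psi(S)-\kappa$, and \eqref{eq:induction} follows again.

\medskip\noindent\textbf{Case 2:} $d_H(v)>f(v)$ for all $v$.

Theorem~\ref{thm:JW}, applied to a component, shows that $H$ has a bridge $uv$. Partition $V(H)$ into two sets joined only by $uv$, and let $H_1,H_2$ be the graphs they induce. Both have at least two vertices, since all degrees are at least $2$. Let $\delta=1$ if $uv$ lies in the factor, and $\delta=0$ otherwise. Subtract $\delta$ from $f(u)$ and $f(v)$, and let $f_1,f_2$ be the resulting functions on $H_1,H_2$, with sums $S_1,S_2$. We may assume $2\le S_1\le S_2$. Each $H_h$ has a unique $f_h$-factor. Moreover, $S=S_1+S_2+2\delta$ and
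\[
 W(H,f)\le W(H_1,f_1)+W(H_2,f_2)+k^2+\delta(S_1+S_2).
\]
As $|\varphi(a)-\varphi(a-1)|\le k^2$, we obtain
\[
 T^*(H,f)\le T^*(H_1,f_1)+T^*(H_2,f_2)+3k^2-S_1S_2/2 .
\]
Only $u$ and $v$ can become exposed, so induction yields
\[
 T^*(H,f)\le k^3q^*(H,f)+\psi(S_1)+\psi(S_2)+\kappa-S_1S_2/2 .
\]
If $S_1+S_2\le4\kappa$, then $\psi(S_1)+\psi(S_2)+\kappa=\psi(S_1+S_2)\le\psi(S)$. Otherwise $S_2\ge2\kappa$, so $\psi(S_1)+\kappa\le\kappa S_1\le S_1S_2/2$. Either way \eqref{eq:induction} holds.
\end{proof}

For a subgraph $Z\subseteq H$ of maximum degree at most $k$, let $f_Z=k-d_Z$, and let $\Phi(H,Z)$ count the $k$-factors of $H$ containing $Z$. If this number is positive, we call $(H,Z)$ a \emph{state}, and those $k$-factors are its \emph{factors}. With $C_0=100k^6$, the \emph{potential} of the state is
\[
 x(H,Z)=T(H,f_Z)-C_0\bigl(q(f_Z)+1\bigr).
\]
The edges of $Z$ contribute at most $k^3q(f_Z)$ to $W(H,f_Z)$. So Lemma~\ref{lem:unique}, applied to $H-Z$, shows that \emph{a state of positive potential has at least two factors}.

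In a given state, let $D(u)=f_Z(N_H(u))$. The \emph{surplus} of an edge $e=uv\notin Z$ is
\[
 \sigma(e)=D(u)+D(v)-S(f_Z).
\]
Suppose that $e$ lies in a factor. Adding $e$ to $Z$ lowers $W$ by $D(u)+D(v)-1$, and hence lowers $T$ by $\sigma(e)-2\lambda$. Therefore
\begin{equation}\label{eq:loss}
 x(H,Z+e)\ge x(H,Z)-\sigma(e)-2C_0,\qquad x(H-e,Z)\ge x(H,Z)-k^2 .
\end{equation}

Let $F$ be a factor of the state, and let $e=uv\in F\setminus Z$. A \emph{dart} is an ordered pair $(w,w')$ with $ww'\in F\setminus Z$. It is a \emph{switch} for $e$ if $uw,vw'\in E(H)\setminus F$. In that case $F-uv-ww'+uw+vw'$ is another factor, and we call $uw$ and $vw'$ the \emph{new edges}. Observe that
\begin{equation}\label{eq:darts}
 \sigma(e)=\sum_{\text{darts }(w,w')}\bigl(\mathbf 1_{uw\in H}+\mathbf 1_{vw'\in H}-1\bigr).
\end{equation}

\begin{lemma}\label{lem:switch}
In this situation the following statements hold.
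\begin{enumerate}
\item[(i)] Any set of darts that are not switches contributes at most $2k^2$ to \eqref{eq:darts}. In particular, $e$ has at least $\sigma(e)-2k^2$ switches.
\item[(ii)] If one new edge is selected from each of $r\ge1$ switches for $e$, then some selected edge $e'$ satisfies $\Phi(H,Z+e')\le(2k^2/r)\Phi(H,Z)$.
\item[(iii)] If $r\ge0$ is an integer and all edges of the nonempty set $F\setminus Z$ have surplus at least $2r+2k^2$, then $\Phi(H,Z)\ge r!/k^{2r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A dart with a positive term is a switch unless $uw\in F$ or $vw'\in F$. At most $2k^2$ darts are of this kind.

(ii) An edge is new for at most $k$ switches, so at least $r/k$ edges are selected. All of them meet $\{u,v\}$, so a factor contains at most $2k$ of them. The statement follows by averaging.

(iii) We use induction on $r$, in the spirit of M.~Hall's bound \cite{Hall} for distinct representatives. The case $r=0$ is trivial. For $r\ge1$, the edge $e$ has at least $2r$ switches. From each select the new edge $e'$ of smaller surplus. Since $\sigma(uw)+\sigma(vw')=\sigma(uv)+\sigma(ww')$, the other new edge has surplus at least $2r+2k^2$. Adding $e'$ to $Z$ lowers every surplus by at most $2$. Induction, applied to the switched factor, gives $\Phi(H,Z+e')\ge(r-1)!/k^{2r-2}$. Now apply (ii).
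\end{proof}

The next lemma is the main step. Put
\[
 \Lambda(x)=\sqrt x\,\log\frac{\sqrt x}{100k^2},
\]
and let $x_0=x_0(k)$ be sufficiently large. In particular, $\Lambda$ is positive and increasing on $[x_0/2,\infty)$.

\begin{lemma}\label{lem:descent}
Let $1/2\le\theta\le1$, and let $(H,Z)$ be a state of potential $x\ge x_0$. Then there is a state $(H',Z')$ of potential $x'\ge x_0/2$, with $H'\subseteq H$ and $Z'\supseteq Z$, such that
\begin{equation}\label{eq:descent}
 \log\Phi(H,Z)\ge\log\Phi(H',Z')+\frac{\Lambda(x)-\Lambda(x')}{\theta}
\end{equation}
and one of the following holds:
\begin{enumerate}
\item[(a)] $x'<x_0$;
\item[(b)] some state $(H',Z'')$ with $Z''\supseteq Z'$ has a factor $F\ne Z''$ such that, in this state, all edges of $F\setminus Z''$ have surplus at least $2\theta\sqrt{x'}-2k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that either (b) holds with $(H',Z')=(H,Z)$, or fixing or deleting one edge gives a state which has fewer factors, has potential at least $x_0/2$, and satisfies \eqref{eq:descent}. The lemma then follows by iteration.

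Choose a factor $F$ minimizing $\sum_{uv\in F\setminus Z}D(u)D(v)$. Let $Z''$ be the set of edges common to all factors. There are at least two factors, so $F\ne Z''$. Let $e=uv$ be an edge of $F\setminus Z''$ of least surplus $\sigma$.

Suppose that $\sigma>2\theta\sqrt x$. A dart on an edge of $Z''$ is never a switch. By Lemma~\ref{lem:switch}(i), replacing $Z$ by $Z''$ lowers the surplus of each edge of $F\setminus Z''$ by at most $2k^2$. Thus (b) holds.

Now suppose that $\sigma\le2\theta\sqrt x$, and put $y=\max\{\sigma,8k^2\}$. We find a state with
\begin{equation}\label{eq:step}
 \Phi(H',Z')\le\frac{4k^2}{y}\Phi(H,Z),\qquad x'\ge x-y-2C_0 .
\end{equation}
If $\sigma\le8k^2$, take whichever of the two states $(H,Z+e)$ and $(H-e,Z)$ has fewer factors, and use \eqref{eq:loss}. If $\sigma>8k^2$, then $e$ has at least $\sigma/2$ switches. For each switch $(w,w')$, the choice of $F$ gives
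\[
 (D(u)-D(w'))(D(w)-D(v))\ge0 .
\]
Hence $D(w)\le D(v)$ or $D(w')\le D(u)$, so one of the two new edges has surplus at most $\sigma$. Select that edge. Lemma~\ref{lem:switch}(ii) and \eqref{eq:loss} give \eqref{eq:step}.

As $x_0$ is large, $x-y-2C_0\ge x-3\sqrt x\ge x_0/2$. Write $z=\log(\sqrt x/(100k^2))$. On $[x-3\sqrt x,x]$ the derivative of $\Lambda$ is at most $(z+2)/(2\sqrt x)$. So \eqref{eq:descent} follows from \eqref{eq:step} once we know that
\[
 \log\frac y{4k^2}\ge\frac{(y+2C_0)(z+2)}{2\theta\sqrt x}\qquad\text{for }8k^2\le y\le2\theta\sqrt x .
\]
The left side is concave in $y$ and the right side is linear, so we check the endpoints. At the first, the left side is $\log2$ and the right side tends to $0$ as $x\to\infty$. At the second, the left side is at least $z+\log25$ and the right side is at most $z+3$.
\end{proof}

\begin{corollary}\label{cor:rough}
Every state of potential $x\ge x_0/2$ has at least $\exp(\Lambda(x)-\Lambda(x_0))$ factors.
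\end{corollary}

\begin{proof}
We may assume $x\ge x_0$. Apply Lemma~\ref{lem:descent} with $\theta=1$. In case (a) we are done. In case (b), Lemma~\ref{lem:switch}(iii) applies with $r=\lfloor\sqrt{x'}\rfloor-2k^2$ and gives $\log\Phi(H',Z')\ge r\log(r/(3k^2))\ge\Lambda(x')$.
\end{proof}

\section{Proof of Theorem~\ref{thm:size}}\label{sec:size}
We begin with the construction. It combines the blocks used for unique factors in \cite{Volkmann} with the removal of a star, as in \cite{HSWY}.

\begin{example}\label{ex:L}
Consider $L(n,s)$ with $n=s+2j$, and let $a$ be the remainder of $j$ modulo $k$. Then
\begin{equation}\label{eq:L}
 e(L(n,s))-\frac{a(k-a)}2=\binom{s+j}2+\frac{j(j+k)}2=\frac{n^2+(k-1)n}4+\tau(s).
\end{equation}
Taking the $b_h$ in consecutive groups of $k$, we see that every $k$-factor joins each group completely to the corresponding group of $k$ clique vertices. What remains is an arbitrary $f$-factor of the clique on the last $s+a$ vertices, where $f=k-a$ on $k$ of them and $f=k$ on the others. Thus $S(f)=ks$. If $a=0$, then $t(L(n,s))=\tau(s)$ and $\Phi(L(n,s))=R(s)$.

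Now let $n,m,s,i$ be as in Theorem~\ref{thm:size}. If $s=n$, then $m=\binom n2$ and $\mu=R(s)$. Otherwise take $L(n,s+2)$. Its last clique vertex has degree between $s+1$ and $s+k$. If this degree exceeds $\lceil i\rceil+2k$, reduce it to that value by deleting edges. At most $\max\{0,s-k-i\}$ edges are lost. Since $\tau(s+2)-\tau(s)=s-(k-1)/2$, at least $m$ edges remain. Each choice of $k$ edges at this vertex leaves a degree function $f'$ on a clique, with $S(f')=ks$ and $q(f')\le2k$. By \eqref{eq:N} the graph has a $k$-factor, and
\[
 \mu(n,m,k)\le C\binom{\lceil i\rceil+2k}{k}\gamma(ks)\le C(1+i)^kR(s).
\]
\end{example}

We turn to the lower bound. Let $G$ have a $k$-factor, order $n$ and excess $t=\tau(s)+i$, with $s$ and $i$ as in the theorem. Since $i<s$, we may assume that
\begin{equation}\label{eq:few}
 \Phi(G)\le s^kR(s).
\end{equation}
Choose $\eps>0$ small in terms of $k$, put $\eta=\eps^4$, and let $s$ be large in terms of $\eps$. Unnumbered constants may depend on $\eps$, but $C_0$ and the constant $C_1$ below do not. All asymptotic notation refers to $s\to\infty$ and is uniform in $G$.

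\begin{claim}\label{cl:core}
There are a $k$-factor $F$ and a set $F_0\subseteq F$ with $\bigl|2|F_0|-ks\bigr|\le3\eta ks$ such that, if $K_0$ is the set of ends of the edges in $F_0$, then every vertex of $K_0$ has at most $5\eta ks$ nonneighbors in $K_0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:core}]
The state $(G,\emptyset)$ has potential $x=k^2t-C_0=k^2s^2/4+O(s)$, so \eqref{eq:few} gives $\log\Phi(G)\le\Lambda(x)+O(s)$. Apply Lemma~\ref{lem:descent} with $\theta=1-\eta$. By \eqref{eq:descent} and Corollary~\ref{cor:rough},
\[
 \log\Phi(G)\ge\Lambda(x)+\frac{\eta}{1-\eta}\bigl(\Lambda(x)-\Lambda(x')\bigr)-\Lambda(x_0).
\]
Hence $\Lambda(x')\ge\Lambda(x)-O(s)$, and so $x'\ge(1-o(1))x$. Thus (b) holds. Put $F_0=F\setminus Z''$ and $S_0=2|F_0|$, and work in the state $(H',Z'')$. Every edge of $F_0$ has surplus at least $(1-2\eta)ks$. These surpluses sum to $2W-S_0^2/2=2T+2\lambda S_0$, and $q(f_{Z''})\le S_0$. Therefore
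\[
 x(H',Z'')\ge\left(\frac{(1-2\eta)ks}4-O(1)\right)S_0 .
\]
By Corollary~\ref{cor:rough} and \eqref{eq:few}, this potential is at most $(1+o(1))k^2s^2/4$. So $S_0\le(1+3\eta)ks$. Finally, if $uv\in F_0$, then $D(v)\le S_0$, whence
\[
 S_0\ge D(u)\ge\sigma(uv)\ge(1-2\eta)ks .
\]
The number of nonneighbors of $u$ in $K_0$ is at most $S_0-D(u)\le5\eta ks$.
\end{proof}

Let $A$ be the set of vertices with at least $\eps s$ neighbors in $K_0$, and let $B=V(G)\setminus A$. Then $K_0\subseteq A$. For $Z\subseteq G$ of maximum degree at most $k$, let $M(Z)$ count the nonadjacent pairs of vertices in the support of $f_Z$. We write $\|g\|=\sum_v|g(v)|$. The next claim is a standard switching argument (cf.\ \cite{McKay}).

\begin{claim}\label{cl:count}
If $f_Z$ vanishes on $B$ and $\|f_Z-d_{F_0}\|\le\eps^2s$, then
\[
 \Phi(G,Z)\ge(1-o(1))\,\rho^{q(f_Z)}e^{-CM(Z)/s}\,\gamma(S(f_Z)).
\]
\end{claim}

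\begin{proof}[Proof of Claim~\ref{cl:count}]
Let $U$ be the support of $f_Z$ and let $J=G[U]-Z$. We must count the $f_Z$-factors of $J$. Let $J'\supseteq J$ be a graph on $U$, let $uv\in J'\setminus J$, and let $F'$ be an $f_Z$-factor of $J'$ containing $uv$.

We have $u\in A$, $|K_0\setminus U|\le\eps^2s$ and $f_Z(U\setminus K_0)\le\eps^2s$. So at least $\eps s-2\eps^2s-k$ ordered pairs $(w,w')$ satisfy $ww'\in F'$, $w,w'\in K_0$ and $uw\in J$. The same bound holds for the pairs $(z,z')$ associated with $v$. Given $(w,w')$, all but $5\eta k^2s+O(1)$ of the latter have $w'z'\in J$. Requiring the six vertices to be distinct and $uw,vz,w'z'\notin F'$ excludes $O(1)$ choices at each stage. Thus there are at least $(\eps s/2)^2$ ways to form the factor
\[
 F'-\{uv,ww',zz'\}+\{uw,vz,w'z'\}
\]
of $J'-uv$. A given factor arises in at most $k^2S(f_Z)\le2k^3s$ ways. Hence $J'$ has at most $1+C/s$ times as many $f_Z$-factors as $J'-uv$.

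The graph $J$ misses at most $M(Z)+kq(f_Z)$ pairs. Add them one at a time and apply \eqref{eq:N} to the complete graph on $U$. The claim follows because $(1+C/s)^k\le\rho$.
\end{proof}

We have $|F[A]\setminus F_0|\le3\eta ks$. Otherwise, let $Z$ be obtained from $F$ by removing $F_0$ and $\lfloor3\eta ks\rfloor$ further edges of $F[A]$. Then $S(f_Z)\ge(1+3\eta)ks-2$ and $M(Z)=O(s^2)$, so Claim~\ref{cl:count} contradicts \eqref{eq:few}.

Let $Z_0=F\setminus F[A]$ and $f=f_{Z_0}=d_{F[A]}$, and let $K$ be the support of $f$. Put
\[
 S=S(f)=ks+2d,\quad q=q(f),\quad M=M(Z_0),\quad \beta=e(F[B]),\quad \ell=|A|-|B| .
\]
Here $d$ is an integer with $|d|\le5\eta ks$. Since $|K\setminus K_0|\le6\eta ks$, every vertex of $B$ has at most $2\eps s$ neighbors in $K$. Let $\Pi=\rho^qe^{-CM/s}$, with $C$ as in Claim~\ref{cl:count}. If $f_Z$ vanishes on $B$ and $\|f_Z-f\|\le r\le\eps^2s/2$, then $q(f_Z)\ge q-r$ and $M(Z)\le M+2ksr$. For such $Z$ we therefore have
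\begin{equation}\label{eq:near}
 \Phi(G,Z)\ge C^{-r-1}\,\Pi\,\gamma(S(f_Z)).
\end{equation}

A \emph{frame} is a subgraph of $G$ all of whose edges meet $B$, with degree exactly $k$ on $B$ and at most $k$ on $A$. For instance, $Z_0$ is a frame. Every $k$-factor contains exactly one frame. Counting degrees shows that each frame $Z$ satisfies
\begin{equation}\label{eq:frame}
 S(f_Z)=k\ell+2e(Z[B]);\qquad\text{in particular,}\quad S=k\ell+2\beta .
\end{equation}
A \emph{link} is an edge of $G-F$ between $B$ and $K$. A set of links is \emph{usable} if its ends in $K$ are distinct and each $b\in B$ meets at most $|N_F(b)\cap A|$ of its members. We have two ways of producing frames.

\begin{claim}\label{cl:frames}
Let $\nu$ be an integer with $1\le\nu\le\eps^3s$.
\begin{enumerate}
\item[(i)] If there are $N$ usable sets of size at most $\nu$, then $\Phi(G)\ge NC^{-\nu}\Pi\gamma(S)$.
\item[(ii)] If $P\subseteq F[A]$, $|P|\le k\nu$ and $N=\Phi(G,F[A]\setminus P)$, then
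\[
 \Phi(G)\ge C^{-\nu}\Pi\min\left\{\gamma(S+2\nu),\ \frac{N}{(4k\nu)!}\,\gamma\bigl(\max\{S-2k\nu,k\ell\}\bigr)\right\}.
\]
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:frames}]
(i) Add a usable set to $Z_0$, and restore the degree of each $b\in B$ by deleting edges of $Z_0$ from $b$ to $A$. The result is a frame $Z$ with $S(f_Z)=S$ and $\|f_Z-f\|\le2\nu$. Different sets give different frames, so \eqref{eq:near} proves (i).

(ii) For a $k$-factor $F'\supseteq F[A]\setminus P$, let $E'=F'[A]\setminus(F[A]\setminus P)$. Suppose that $|E'|\ge|P|+\nu$ for some $F'$. Obtain $Z$ from $F'$ by removing $F[A]\setminus P$ and $|P|+\nu$ edges of $E'$. Then $S(f_Z)=S+2\nu$ and $\|f_Z-f\|\le6k\nu$, so \eqref{eq:near} gives the first bound.

Otherwise, the frame $Z$ of every such $F'$ has $\|f_Z-f\|\le6k\nu$ and $S(f_Z)\ge\max\{S-2k\nu,k\ell\}$. The frame determines the degrees of $E'$, which has fewer than $2k\nu$ edges. So each frame arises from at most $(4k\nu)!$ factors $F'$, and \eqref{eq:near} gives the second bound.
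\end{proof}

Next we account for the edges of $G$. Let $\chi(y)=y^2/4-k(k+1)y/4$, so that $\chi(ks)=k^2\tau(s)$. Let $B_1$ be the set of vertices of $B$ with an $F$-neighbor in $A$. For $P\subseteq F[A]$, let $x_P=x(G,F[A]\setminus P)$, and let $Y_P$ count the links joining $B_1$ to ends of edges of $F[A]\setminus P$.

\begin{claim}\label{cl:edges}
There is $C_1=C_1(k)$ such that, for all $P\subseteq F[A]$,
\[
 k^2t-\chi(S)+M+\beta(S-2|P|)\le x_P+k^2Y_P+C_1(q+|P|^2+1)+2k^2\eps s\,|B\setminus B_1| .
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:edges}]
Let $g=f-d_P$ and $D_g(u)=g(N_G(u))$. For any $E\subseteq P\cup Z_0$, expanding the definition of $T$ gives
\[
 T(G,g+d_E)=T(G,g)+T(G,d_E)+\sum_{uv\in E}\bigl(D_g(u)+D_g(v)-S(g)\bigr).
\]
Subtract the identity for $E=P$ from that for $E=P\cup Z_0$. We obtain
\[
 k^2t=T(G,f)-T(G,d_P)+T(G,k-g)+\sum_{uv\in Z_0}\bigl(D_g(u)+D_g(v)-S(g)\bigr).
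\]
We bound the four terms in turn. Since $W(G,f)\le(S^2-\sum_vf(v)^2)/2-M$ and $\sum_vf(v)^2\ge kS-k^2q$, the first is at most $\chi(S)-M+k^2q$. Next, $-T(G,d_P)\le|P|^2+2\lambda|P|$ and $T(G,k-g)\le x_P+C_0(q+2|P|+1)$. Using $D_g(a)\le S(g)$ for $a\in A$, the last sum is at most
\[
 k\sum_{b\in B}D_g(b)-\beta(S-2|P|).
\]
At most $kq$ edges of $F$ join $B$ to $K$, so $\sum_{b\in B_1}D_g(b)\le kY_P+k^2q$. For the other vertices of $B$ we use $D_g(b)\le2k\eps s$.
\end{proof}

Define
\[
 X=k^2t-\chi(S)+M+(1-6\eps)\beta S .
\]
We have $k|B\setminus B_1|\le2\beta$. So for $|P|\le\eps^2s$, Claim~\ref{cl:edges} implies
\begin{equation}\label{eq:Xupper}
 X\le x_P+k^2Y_P+C_1(q+|P|^2+1).
\end{equation}
On the other hand, $\chi(S)-\chi(ks)=d\Theta$, where $\Theta=(S+ks-k(k+1))/2$. Thus
\begin{equation}\label{eq:Xlower}
 X=k^2i-d\Theta+M+(1-6\eps)\beta S .
\end{equation}
Note that $s/2<\Theta\le2ks$, and that $\Theta\le S$ if $d\ge0$.

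\begin{claim}\label{cl:X}
$X<s/2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:X}]
Suppose that $X\ge s/2$, and let $\nu=\lfloor\min\{X/(24k^2\eps s),\,\eps^3s\}\rfloor$. Since $\eps$ is small, $\nu\ge2k+2$. Also $k^2\nu^2\le\eps^2X/24$. We first prove that
\begin{equation}\label{eq:gain}
 \Phi(G)\ge(s/C)^{\nu}e^{-CM/s}\gamma(S).
\end{equation}
Every matching of links between $B_1$ and $K$ is usable. Let $Q$ be the set of vertices of $K$ with at least $\eps s$ links to $B_1$. If $|Q|\ge\nu$, then there are at least $(\eps s-\nu)^\nu$ such matchings of size $\nu$, and Claim~\ref{cl:frames}(i) gives \eqref{eq:gain}.

Otherwise let $P$ consist of the edges of $F[A]$ meeting $Q$. Then $|P|\le k\nu$ and $C_1(|P|^2+1)\le X/12$. By \eqref{eq:Xupper}, one of three possibilities occurs.

First, suppose that $C_1q\ge X/3$. Then $\rho^q\ge s^\nu$, and \eqref{eq:near} for $Z_0$ gives \eqref{eq:gain}.

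Second, suppose that $k^2Y_P\ge X/3$. The links counted by $Y_P$ form a graph with at least $8\eps s\nu$ edges and maximum degree at most $2\eps s$. Greedy choice gives at least $(4\eps s\nu)^\nu/\nu!\ge(4\eps s)^\nu$ matchings of size $\nu$, and Claim~\ref{cl:frames}(i) applies again.

Third, suppose that $x_P\ge X/4$. Since $\sqrt X\ge4k\nu/\eps$, Corollary~\ref{cor:rough} gives
\[
 \log\Phi(G,F[A]\setminus P)\ge\tfrac15\sqrt X\log s\ge7k\nu\log s .
\]
As $(4k\nu)!\le s^{4k\nu}$ and $\gamma(S-2k\nu)\ge s^{-2k\nu}\gamma(S)$, Claim~\ref{cl:frames}(ii) yields \eqref{eq:gain}.

Now $M\le X+2ks|d|$ by \eqref{eq:Xlower}, and also $M\le S^2$. Hence $M/s\le C(\nu+|d|)$, and \eqref{eq:gain} gives
\[
 \Phi(G)\ge s^{\nu+d}C^{-\nu-|d|}\gamma(ks).
\]
By \eqref{eq:Xlower}, $-d\le\min\{2X/s,5\eta ks\}\le\nu/2$. It follows that $\Phi(G)\ge(s/C)^{\nu/2}\gamma(ks)\ge(s/C)^{k+1}\gamma(ks)$, contrary to \eqref{eq:few}.
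\end{proof}

\begin{claim}\label{cl:final}
Either $\Phi(G)\ge cs^kR(s)$, or $\ell=s$, $\beta<k$ and $\Phi(G)\ge c(1+i+M)^kR(s)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:final}]
Claim~\ref{cl:X} and \eqref{eq:Xlower} give $d\ge0$ and $M\le s/2+dS$. If $d\ge k$, then \eqref{eq:near} for $Z_0$ gives $\Phi(G)\ge(s/C)^d\gamma(ks)\ge cs^kR(s)$.

So let $0\le d<k$. By \eqref{eq:frame}, $\beta=d+k(s-\ell)/2$. Since $\ell\equiv n\equiv s\pmod2$ and $\beta\ge0$, we have $\ell\le s$. If $\ell<s$, then $\beta\ge d+k$, and \eqref{eq:Xlower} gives $X\ge(1-12\eps)kS>s/2$, which is false. Hence $\ell=s$ and $\beta=d<k$. Each vertex of $B$ now has at least $k-\beta$ neighbors in $A$ along $F$, so $B_1=B$. Put $I=i+M$. Then $I=O(s)$ and $\Pi\ge c\rho^q$.

Let $Q$ consist of $k$ vertices of $K$ meeting the most links, and let $P$ be the set of edges of $F[A]$ meeting $Q$. Then $|P|\le k^2$. Since $k^2t-\chi(S)+\beta S\ge k^2i$, Claim~\ref{cl:edges} gives
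\[
 I\le x_P+k^2Y_P+C(q+1).
\]
If $I\le3x_0$ or $C(q+1)\ge I/3$, then $\rho^q\ge c(1+I)^k$, and \eqref{eq:near} for $Z_0$ suffices.

Suppose that $k^2Y_P\ge I/3$. By the choice of $Q$, any $k$ vertices of $K$ are avoided by at least $Y_P$ links. So there are at least $Y_P^{k-\beta}/k!$ sets of $k-\beta$ links with distinct ends in $K$. All of them are usable, and Claim~\ref{cl:frames}(i) gives
\[
 \Phi(G)\ge cI^{k-\beta}\gamma(ks+2\beta)\ge cI^{k-\beta}s^\beta\gamma(ks)\ge cI^k\gamma(ks).
\]

In the remaining case $x_P\ge I/3\ge x_0$. Corollary~\ref{cor:rough} gives $\Phi(G,F[A]\setminus P)\ge cI^k$. By Claim~\ref{cl:frames}(ii) with $\nu=k$, we get $\Phi(G)\ge c\min\{s^k,I^k\}\gamma(ks)\ge cI^k\gamma(ks)$.
\end{proof}

Both alternatives in Claim~\ref{cl:final} imply $\Phi(G)\ge c(1+i)^kR(s)$. Together with Example~\ref{ex:L}, this proves Theorem~\ref{thm:size}.\qed

\section{Proof of Theorem~\ref{thm:structure}}
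We show that, in a graph with at most $R(s)$ factors, the core of Section~\ref{sec:size} carries all the freedom. The rest of the graph is then found by a direct count.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Example~\ref{ex:L}, it is enough to prove that $t(G)\ge\tau(s)$ and $1\le\Phi(G)\le R(s)$ imply $n\equiv s\pmod{2k}$ and $G\cong L(n,s)$.

Let $s'$ be the largest integer with $s'\equiv n\pmod2$ and $\tau(s')\le t(G)$. Then $s'\ge s-1$. If $s'>s$, then Theorem~\ref{thm:size} gives $\Phi(G)\ge cR(s')>R(s)$. If $s'=s-1$, then $t(G)-\tau(s')\ge s/3$, so $\Phi(G)\ge cs^kR(s-1)$. This again exceeds $R(s)$, because $R(s)=O(s^{k/2})R(s-1)$ by \eqref{eq:N}. Hence $s'=s$, and we may use the notation and claims of Section~\ref{sec:size}.

Claim~\ref{cl:final} gives $\ell=s$, $\beta<k$ and $M=O(1)$. By Claim~\ref{cl:count},
\[
 \Phi(G,Z_0)\ge(1-o(1))\rho^q\gamma(ks+2\beta).
\]
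It follows that $q=\beta=0$ and $\Phi(G,Z_0)\ge(1-o(1))R(s)$. Thus $|K|=s$, the sets $A'=A\setminus K$ and $B$ both have size $j=(n-s)/2$, and $Z_0$ is a $k$-regular bipartite graph between them.

No frame $Z\ne Z_0$ satisfies $\|f_Z-f\|\le4$. Indeed, by \eqref{eq:near} and \eqref{eq:frame}, such a frame would lie in at least $cR(s)$ further factors. This has three consequences. There is no edge between $B$ and $K$, since it would be a usable link. The set $B$ is independent, since an edge $bb'$ could replace one edge of $Z_0$ at each of $b$ and $b'$. Finally, $Z_0$ is the only $k$-factor of the bipartite graph $\Gamma$ formed by the edges between $A'$ and $B$.

We next show that $e(\Gamma)\le j(j+k)/2$. The maximum size of such bipartite graphs is known from \cite{HSV}; we include a proof because we need the case of equality. Direct the edges of $Z_0$ from $B$ to $A'$, and the other edges of $\Gamma$ from $A'$ to $B$. A directed cycle would give a second factor. So there is a linear order $\prec$ in which all arcs go forward. List $A'$ as $a_1\prec\dots\prec a_j$. Let $n_h$ count the vertices of $B$ before $a_h$, and let $r_h(b)$ count the $Z_0$-neighbors of $b$ among $a_h,\dots,a_j$. All $Z_0$-neighbors of $a_1,\dots,a_h$ precede $a_h$, so
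\begin{equation}\label{eq:order}
 kn_h-k(h-1)=\sum_{b\prec a_h}r_h(b)\ge\sum_{b\in N_{Z_0}(a_h)}r_h(b).
\end{equation}
When we sum over $h$, each $b\in B$ contributes $k+(k-1)+\dots+1$ to the right side. Hence $\sum_hn_h\ge j(j+k)/2$. A pair $b\prec a_h$ is adjacent only if it belongs to $Z_0$. Therefore
\[
 e(\Gamma)\le j^2-\sum_hn_h+kj\le\frac{j(j+k)}2 .
\]

We now have $e(G)\le\binom{s+j}2+j(j+k)/2$. By \eqref{eq:L} and $t(G)\ge\tau(s)$, equality holds throughout. So $A$ is a clique, and each $a_h$ is adjacent to all later vertices of $B$. Equality in \eqref{eq:order} means that every $b\prec a_h$ with $r_h(b)>0$ is a $Z_0$-neighbor of $a_h$.

If $j=0$, then $G=K_s$. Otherwise, the $k$ neighbors of $a_1$ in $Z_0$ have $r_h>0$ for all $h\le k$. They are therefore the $Z_0$-neighbors of each of $a_1,\dots,a_k$, and no other vertex of $B$ precedes $a_k$. Repeat this argument from $a_{k+1}$, then from $a_{2k+1}$, and so on. We find that $k$ divides $j$, and that $B$ splits into groups of size $k$ such that the vertices of the $h$th group have neighborhood $\{a_1,\dots,a_{kh}\}$. Thus $n\equiv s\pmod{2k}$ and $G\cong L(n,s)$.
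\end{proof}

\end{document}
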